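\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Matching with Transfers beyond Polymatroid Constraints:\\ A Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which hiring constraints and firm preferences guarantee a stable arrangement in many-to-one matching markets with transfers. Jalota, Ostrovsky, and Pavone showed that linear preferences and polymatroid constraints suffice. We give a necessary and sufficient condition for every class of preferences and downward-closed constraints that is closed under filling some positions in advance. The workers must be covered by blocks that meet in single workers in a tree-like pattern, and each valuation must be a sum of gross-substitutes-and-complements valuations on the blocks. This yields the complete list of maximal such classes, and in each of them stable arrangements can be computed in polynomial time. The classes need not be unimodular, because each worker is available only once. For linear preferences, we show that linear programming succeeds as soon as the constraints are polymatroidal on each block. For every number of firms, we also identify exactly the families of groups on which arbitrary quotas can be imposed without losing stability. Without the closure assumption, recognizing the constraints that guarantee stability is coNP-hard.
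\end{abstract}

\section{Introduction}

Hiring rules often limit the number of workers that a firm may take from each of several groups. When the groups overlap, there may be no assignment and salaries from which no firm and set of workers wish to deviate, i.e., no \emph{stable arrangement}. A regulator would therefore like to know which rules are safe.

Jalota, Ostrovsky, and Pavone~\cite[Theorem~3]{JOP} proved that polymatroid constraints are safe when firms have linear preferences, and that a linear program and its dual then produce a stable arrangement. They asked whether this approach reaches constraints that violate the substitutes condition, and whether it extends to other preferences. We answer both questions affirmatively and find the exact limit of such extensions.

\subsection{Our Contributions}

Our main result (Theorem~\ref{thm:main}) treats constraints and preferences together. It applies to any class of valuations in which subsets of feasible sets are feasible, and in which a firm stays in the class after some of its positions are filled by incumbents. Join two workers by an edge if hiring one can change the marginal value of the other. The class guarantees stable arrangements if and only if its valuations satisfy the gross substitutes and complements condition, for a common partition of the workers, \emph{on each 2-connected block of this graph}. We deduce the list of all maximal classes (Corollary~\ref{cor:max}) and give a polynomial-time algorithm for each (Theorem~\ref{thm:exist}).

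We then turn to linear preferences. The linear program of~\cite{JOP} is integral whenever the floors and ceilings define a generalized polymatroid on each block (Theorem~\ref{thm:lp}). The case of one block gives Theorems~3 and~5 of~\cite{JOP}. For classes of ceiling constraints closed in the above sense, being a matroid on each block is also necessary (Corollary~\ref{cor:lin}). When all firms face quotas on the same groups, we characterize, for each number of firms, the families of groups for which all quotas are safe (Theorem~\ref{thm:groups}). That result needs no closure assumption.

Finally, we show that neither hypothesis of Theorem~\ref{thm:main} can be dropped (Proposition~\ref{prop:hard} and Appendix~\ref{app:ex}).

\paragraph{Organization} Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:general} proves the characterization, Section~\ref{sec:linear} treats linear preferences, and Section~\ref{sec:concl} lists what remains open.

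\section{Related Literature}\label{sec:lit}

Following Shapley and Shubik~\cite{SS}, Kelso and Crawford~\cite{KC} proved existence under gross substitutes. This class is maximal among those containing all unit-demand valuations~\cite{GS,Yang}, and Kojima, Sun, and Yu~\cite{KSY} characterized the constraints that preserve it. Two other well-known domains are the gross substitutes and complements valuations of Sun and Yang~\cite{SY} (see also~\cite{Tey,ShY}) and the sign-consistent tree valuations of Candogan, Ozdaglar, and Parrilo~\cite{COP}. These are the closest predecessors of our classes. They are the two extreme cases, with a single block and with blocks of size two.

The most general existence theory is the unimodularity theorem of Danilov, Koshevoy, and Murota~\cite{DKM} and Baldwin and Klemperer~\cite{BK}. Unimodularity is also necessary when equilibria are required at every supply vector~\cite{BK,JT,UCE}. That converse does not apply to a labor market, where the supply is one unit of each worker, and our classes go beyond unimodularity (Example~\ref{ex:star}). Huang~\cite{Huang} gives a different sufficient condition, the absence of nontrivial odd cycles in a hypergraph of acceptable sets, and shows that it is not necessary. Budish et al.~\cite{BCKM} study the integrality of assignment polytopes under two hierarchies of quotas.

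Our proofs borrow several ideas. We use the linear programming criterion of Bikhchandani and Mamer~\cite{BM}, and we describe valuations by the edges of their demand polytopes as in~\cite{DKM,BK}. Gluing solutions along one worker is analogous to Chv\'atal's gluing of stable set polytopes along a clique~\cite{Chv} and to the use of trees in~\cite{COP}. Our counterexamples extend the classical half-integral ones~\cite{KC,BM}. The main new step is to show that excluding these counterexamples forces a block decomposition.

\section{Model, Definitions, and Fractional Assignments}\label{sec:model}

This section recalls the market of~\cite{JOP}, introduces the notions used in the characterization, and states the test for existence on which our proofs rely.

\subsection{General Model}

There are finite sets $W$ of workers and $F$ of firms. We write $p(D)=\sum_{w\in D}p_w$, and denote the indicator vector of $D$ by $\one_D$ and unit vectors by $e_w$.

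A \emph{valuation} on $B\subseteq W$ is a function $b:2^B\to\R\cup\{-\infty\}$ that is not identically $-\infty$. The sets of finite value are \emph{feasible}, so a valuation records both preferences and constraints. It is \emph{hereditary} if $b(\emptyset)=0$ and all subsets of feasible sets are feasible. Arbitrary preferences under arbitrary ceilings, or under no constraints, give hereditary valuations.

Firm $f$ has a valuation $b_f$ on $W$, and worker $w$ has value $a_{w,f}\in\R$ for firm $f$. The \emph{match value} is $m_f(D)=b_f(D)+\sum_{w\in D}a_{w,f}$. An \emph{assignment} is a family of disjoint sets $(D_f)_{f\in F}$. It is feasible if each $D_f$ is feasible for $f$, and its value is $\sum_f m_f(D_f)$. An \emph{arrangement} is a feasible assignment with salaries $s_{w,f}\in\R$. Worker $w\in D_f$ receives $u_w=a_{w,f}+s_{w,f}$, unmatched workers receive $u_w=0$, and firm $f$ receives $v_f=b_f(D_f)-\sum_{w\in D_f}s_{w,f}$. The arrangement is \emph{stable} if
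\begin{equation}\label{eq:stable}
u\ge 0\qquad\text{and}\qquad v_f+u(D)\ge m_f(D)\quad\text{for all }f\in F,\ D\subseteq W.
\end{equation}
When $b_f(\emptyset)=0$ for all $f$, this is the stability notion of~\cite[Lemma~1]{JOP}. When floors make $\emptyset$ infeasible, it is their r-stability~\cite[Lemma~4]{JOP}.

\subsection{Definitions}

A class $\V$ of valuations on $W$ \emph{guarantees stability} if a stable arrangement exists for every finite $F$, all $b_f\in\V$ (repetitions allowed), and all worker values $a_{w,f}$.

\begin{definition}[Closure under Incumbency]
A class $\V$ is \emph{closed under incumbency} if for every $b\in\V$ and every set $S$ feasible for $b$, some $b'\in\V$ satisfies $b'(D)=b(S\cup D)-b(S)$ for all $D\subseteq W\setminus S$.
\end{definition}

Thus $b'$ describes a firm that already employs staff equivalent to $S$. For quota constraints, passing to $b'$ lowers the quota of each group $A$ by $|A\cap S|$.

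At prices $p\in\R^B$, a valuation $b$ \emph{demands} the sets maximizing $b(D)-p(D)$. The convex hull of their indicator vectors is a \emph{demand polytope}. If exactly two sets $D,D'$ are demanded at some prices, then $\one_D-\one_{D'}$ is a \emph{switch} of $b$; these are the demand type vectors of~\cite{BK}. The switches of a class are those of its members. Adding an additive function to $b$ changes neither its demand polytopes nor its switches. We use two standard facts.
\begin{itemize}
\item[(P1)] The demand polytopes are the projections of the upper faces of the convex hull of the graph of $b$. They therefore form a polyhedral subdivision of the convex hull of the feasible sets. In particular, the switches are exactly the edge vectors of demand polytopes.
\item[(P2)] For disjoint $S$ and $U$, every switch of the \emph{minor} $D\mapsto b(S\cup D)$, $D\subseteq U$, is a switch of $b$. To see this, set very low prices on $S$ and very high prices outside $S\cup U$.
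\end{itemize}

\begin{definition}[$\sigma$-Substitutability]
Let $\sigma\in\{1,-1\}^W$. A vector $d$ with entries in $\{0,1,-1\}$ is \emph{$\sigma$-elementary} if it has one nonzero entry, or if it has two and $\sigma\cdot d=0$. A \emph{$\sigma$-polytope} is a polytope with $0/1$ vertices and $\sigma$-elementary edge vectors. A valuation is \emph{$\sigma$-substitutable} if all its switches are $\sigma$-elementary.
\end{definition}

For $\sigma=\one$, the $\sigma$-polytopes are the integral generalized polymatroids in the unit cube, and $\sigma$-substitutability is M$^\natural$-concavity, i.e., gross substitutability~\cite{Fuj,Mur,FY}. For general $\sigma$, it is M$^\natural$-concavity after complementing the coordinates with $\sigma_w=-1$. This is the gross substitutes and complements condition~\cite{SY,ShY}.

\begin{definition}[Block Decomposition]
A \emph{block system} $\B$ is a cover of $W$ by distinct nonempty sets that can be ordered $B_1,\dots,B_r$ so that each $B_j$ shares at most one worker with $B_1\cup\dots\cup B_{j-1}$. A valuation $b$ is \emph{$(\B,\sigma)$-decomposable} if
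\[
b(D)=\sum_{B\in\B}b^B(D\cap B)\qquad\text{for all }D\subseteq W,
\]
where each \emph{piece} $b^B$ is a $\sigma$-substitutable valuation on $B$. The class of hereditary $(\B,\sigma)$-decomposable valuations is denoted by $\V(\B,\sigma)$.
\end{definition}

The \emph{blocks of a graph} are the vertex sets of its maximal 2-connected subgraphs, bridges, and isolated vertices. They form a block system, and each clique with at least two vertices lies in exactly one of them.

\subsection{Stability and Fractional Assignments}

A \emph{fractional assignment} gives each firm $f$ a random feasible set $\tilde D_f$ such that the probabilities $x_{w,f}=\Pr[w\in\tilde D_f]$ satisfy $\sum_f x_{w,f}\le1$ for every $w$. Its value is $\sum_f\E\,m_f(\tilde D_f)$.

\begin{lemma}[Existence Criterion~\cite{BM}]\label{lem:BM}
A stable arrangement exists if and only if some feasible assignment attains the largest value of a fractional assignment.
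\end{lemma}

Appendix~\ref{app:BM} recalls the short proof.

\section{Guaranteed Stability under General Constraints and Preferences}\label{sec:general}

In this section, we state the characterization and then prove its three implications in turn.

\subsection{Characterization of the Classes that Guarantee Stability}

The \emph{interaction graph} $G(\V)$ has vertex set $W$ and joins $w$ to $w'$ if some switch of $\V$ has support $\{w,w'\}$. The following configuration will be the only obstruction to stability.

\begin{definition}[Odd Cycle]
An \emph{odd cycle} of $\V$ consists of distinct workers $w_1,\dots,w_k$, where $k\ge2$ and $w_{k+1}=w_1$, and switches $d^1,\dots,d^k$ of $\V$, such that each worker of $W$ lies in the support of $d^i$ for at most two indices $i$, and
\begin{equation}\label{eq:odd}
\prod_{i=1}^k\bigl(-d^i_{w_i}d^i_{w_{i+1}}\bigr)=-1.
\end{equation}
\end{definition}

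\begin{theorem}[Characterization of Guaranteed Stability]\label{thm:main}
For a class $\V$ of hereditary valuations that is closed under incumbency, the following are equivalent.
\begin{itemize}
\item[(i)] $\V$ guarantees stability.
\item[(ii)] $\V$ has no odd cycle.
\item[(iii)] $\V\subseteq\V(\B,\sigma)$ for some block system $\B$ and some $\sigma\in\{1,-1\}^W$.
\end{itemize}
In (iii), one can take $\B$ to be the blocks of $G(\V)$. If (i) fails, it fails in a market with at most $|W|$ firms.
\end{theorem}

Call $\B$ \emph{connected} if it is the set of blocks of a connected graph on $W$. The following consequence is proved in Appendix~\ref{app:max}.

\begin{corollary}[All Maximal Domains]\label{cor:max}
Let $|W|\ge2$. Among classes of hereditary valuations that are closed under incumbency and guarantee stability, the maximal ones are exactly the classes $\V(\B,\sigma)$ with $\B$ connected. Such a class determines $\B$, and it determines $\sigma$ up to a global sign.
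\end{corollary}

\paragraph{Proof outline} For (iii)$\Rightarrow$(i), we round an optimal fractional assignment on each block and couple the roundings (Section~\ref{sec:round}). For (i)$\Rightarrow$(ii), we turn an odd cycle into a market in which a half-integral assignment beats all integral ones (Section~\ref{sec:odd}). For (ii)$\Rightarrow$(iii), we show that a smallest non-elementary switch within a block involves three workers, and that 2-connectivity then closes an odd cycle (Section~\ref{sec:struct}).

\paragraph{Significance of Theorem~\ref{thm:main}} The maximal domain theorem of~\cite{GS} concerns classes containing all unit-demand valuations, for which $G(\V)$ is complete. Theorem~\ref{thm:main} prescribes no members of the class. It places the domains of~\cite{KC,SY,COP} in one family and shows that, under its hypotheses, this family is exhaustive. Its sufficiency part is already new for simple quotas.

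\begin{example}[Stability without Unimodularity]\label{ex:star}
Let $W=A_1\cup A_2\cup A_3$, where each $A_i$ has at least three workers and any two of the sets meet exactly in a common worker $z$. Linear preferences with arbitrary ceilings on $A_1,A_2,A_3$ lie in $\V(\{A_1,A_2,A_3\},\one)$, so they guarantee stability. Now set all ceilings to one and pick $w_i\in A_i\setminus\{z\}$. The three vectors $e_{w_i}+e_{w_j}-e_z$, $i<j$, and the vector $e_z$ are switches, and their determinant is $\pm2$. Hence the constraints are not polymatroidal and the demand type is not unimodular. Nor are these tree valuations, as the interaction graph contains triangles.
\end{example}

\subsection{Existence and Computation for Decomposable Valuations}\label{sec:round}

We prove (iii)$\Rightarrow$(i) in a stronger form that also permits floors.

\begin{theorem}[Existence and Computation]\label{thm:exist}
Suppose that every $b_f$ is $(\B,\sigma)$-decomposable and that a feasible assignment exists. Then a stable arrangement exists. If $\B$ and $\sigma$ are given, the data are rational, and the pieces are hereditary and given by value oracles, then one can be found in time polynomial in $|W|$, $|F|$, and the bit length of the values.
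\end{theorem}

The proof rests on a rounding lemma, whose one-block case is the unimodularity argument of~\cite{DKM}.

\begin{lemma}[Rounding along Blocks]\label{lem:round}
For $f\in F$ and $B\in\B$, let $P_{f,B}\subseteq[0,1]^B$ be a $\sigma$-polytope. Suppose that $\sum_f x_{w,f}\le1$ for all $w$ and $(x_{w,f})_{w\in B}\in P_{f,B}$ for all $f,B$. Then there is a random assignment $(D_f)$ with $\Pr[w\in D_f]=x_{w,f}$ such that $\one_{D_f\cap B}\in P_{f,B}$ always holds for all $f,B$.
\end{lemma}

\begin{proof}
Fix $B$, and give the coordinate $(w,f)$ the sign $\sigma_w$. Then $P=\prod_fP_{f,B}$ is a $\sigma$-polytope. So is the product of simplices $Q=\{y\in\R_{\ge0}^{B\times F}:\sum_fy_{w,f}\le1\text{ for all }w\}$, whose edge vectors are $\pm e_{w,f}$ and $e_{w,f}-e_{w,f'}$.

Let $y$ be a vertex of $P\cap Q$. It lies in the relative interiors of a face of $P$ and a face of $Q$, whose direction spaces satisfy $L_1\cap L_2=\{0\}$. Choose vertices $y_1,y_2$ of these faces and bases of $L_1,L_2$ consisting of edge vectors. Together the bases are the independent columns of a matrix. After each row is multiplied by its sign, each column has at most one $1$ and at most one $-1$, so the matrix is totally unimodular. The integer vector $y_2-y_1=(y-y_1)+(y_2-y)\in L_1\oplus L_2$ is thus an integer combination of the columns. Its component $y-y_1$ is therefore integral, and so is $y$. It follows that the restriction of $x$ to $B\times F$ is the mean of a random assignment of $B$ with the required property.

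We now combine these random assignments in the order $B_1,\dots,B_r$. If $B_j$ is disjoint from the earlier blocks, draw its assignment independently. Otherwise it shares one worker $z$ with them. The employer of $z$ (possibly none) has the distribution given by $(x_{z,f})_f$, both in the assignment built so far and in that of $B_j$. Draw the assignment of $B_j$ conditionally on $z$ having the employer already chosen. This gives a consistent assignment and preserves the distribution on every block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $(\tilde D_f)$ be an optimal fractional assignment with probabilities $x$. By (P1), the point $(x_{w,f})_{w\in B}$ lies in a demand polytope $P_{f,B}$ of $b_f^B$, say at prices $p$, and this is a $\sigma$-polytope. Let $(D_f)$ be given by Lemma~\ref{lem:round}. The set $D_f\cap B$ always maximizes $b_f^B-p$, and $\E\,p(D_f\cap B)=\E\,p(\tilde D_f\cap B)$. Hence
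\[
\E\,b_f^B(D_f\cap B)\ \ge\ \E\,b_f^B(\tilde D_f\cap B).
\]
The expected worker values depend only on $x$. Summing over $f$ and $B$ shows that some realization of $(D_f)$ is a feasible assignment whose value is at least the fractional optimum. Lemma~\ref{lem:BM} gives existence. The algorithm is in Appendix~\ref{app:alg}.
\end{proof}

\subsection{Odd Cycles Destroy Stability}\label{sec:odd}

The next lemma gives (i)$\Rightarrow$(ii). It is the only step that uses closure under incumbency.

\begin{lemma}[Markets from Odd Cycles]\label{lem:odd}
Let $\V$ be as in Theorem~\ref{thm:main}. If $\V$ has an odd cycle of length $k$, then some market with $k$ firms and valuations in $\V$ has no stable arrangement.
\end{lemma}

\begin{proof}
Write $d^i=\one_{X_i}-\one_{Y_i}$ with $X_i,Y_i$ disjoint. Some $b\in\V$ demands exactly $S\cup X_i$ and $S\cup Y_i$ at some prices $p$, where $S$ is disjoint from $X_i\cup Y_i$. The set $S$ is feasible by heredity. Give firm $i$ the corresponding valuation $b'\in\V$ with incumbents $S$. Set $a_{w,i}=-p_w$ outside $S$, and make $a_{w,i}$ very negative on $S$. The match value of firm $i$ then attains its maximum $M_i$ exactly at $X_i$ and $Y_i$. Finally, increase $a_{w_j,i}$ by one for all $i$ and $j$.

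Let each firm $i$ take $X_i$ or $Y_i$ with probability $1/2$ each. No worker lies in more than two supports, so this is a fractional assignment. It fully employs $w_1,\dots,w_k$, so its value is $\sum_iM_i+k$.

An assignment can reach this value only if each firm $i$ takes $X_i$ or $Y_i$ and all of $w_1,\dots,w_k$ are employed. The only ones among these workers in the support of $d^i$ are $w_i$ and $w_{i+1}$. Thus the number $n_i$ of them hired by firm $i$ satisfies $(-1)^{n_i}=d^i_{w_i}d^i_{w_{i+1}}$. By~\eqref{eq:odd}, $\sum_in_i\not\equiv k\pmod 2$, a contradiction. Lemma~\ref{lem:BM} completes the proof.
\end{proof}

\subsection{The Structure of Classes without Odd Cycles}\label{sec:struct}

We first describe $G(\V)$ by marginal values. Let $b$ be hereditary, let $w,w'\notin S$ be distinct, and suppose that $S\cup\{w\}$ and $S\cup\{w'\}$ are feasible. Put
\[
\Delta_{ww'}b(S)=b(S\cup\{w,w'\})-b(S\cup\{w\})-b(S\cup\{w'\})+b(S)\ \in\ \R\cup\{-\infty\}.
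\]
Up to an affine function, the minor of $b$ at $S$ on $\{w,w'\}$ has value $\Delta=\Delta_{ww'}b(S)$ on the pair and zero elsewhere. Its switches with support $\{w,w'\}$ are $\pm(e_w+e_{w'})$ if $\Delta>0$ (take both prices equal to $\Delta/2$), and $\pm(e_w-e_{w'})$ if $\Delta<0$ (take equal, slightly negative prices). There are none if $\Delta=0$. Conversely, every switch of $b$ with support $\{w,w'\}$ is a switch of such a minor. So for hereditary classes, by (P2),
\begin{equation}\label{eq:edge}
ww'\text{ is an edge of }G(\V)\iff\Delta_{ww'}b(S)\ne0\text{ for some }b\in\V\text{ and some such }S.
\end{equation}

\begin{lemma}[Block Structure]\label{lem:struct}
Let $\V$ be a class of hereditary valuations without odd cycles, and let $\B$ be the blocks of $G(\V)$. There is a $\sigma$ such that all switches with two nonzero entries are $\sigma$-elementary. For any such $\sigma$, the restriction of each $b\in\V$ to each block is $\sigma$-substitutable, and $\V\subseteq\V(\B,\sigma)$.
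\end{lemma}

\begin{proof}
\emph{Step 1: the signs.} For each pair $\pm d$ of switches with support $\{w,w'\}$, draw an edge $ww'$ with sign $-d_wd_{w'}$. Every cycle of this signed multigraph, including any cycle of length two, has sign product $1$, since otherwise it is an odd cycle. By Harary's theorem~\cite{Har}, there is then a $\sigma$ such that each edge $ww'$ has sign $\sigma_w\sigma_{w'}$. The equation $-d_wd_{w'}=\sigma_w\sigma_{w'}$ is equivalent to $\sigma\cdot d=0$.

\emph{Step 2: switches within a block.} Suppose that some switch of $\V$ with support in a block $B$ is not $\sigma$-elementary. Choose such a switch $d$ whose support $U\subseteq B$ is smallest. By the choice of $\sigma$, $|U|\ge3$.

Suppose first that $|U|=3$. Two of the three numbers $\sigma_wd_w$ agree, so we can write $U=\{w,w',z\}$ with $d_wd_{w'}=\sigma_w\sigma_{w'}$. The block $B$ has at least three vertices and is thus 2-connected. Take a path $w=w_1,\dots,w_k=w'$ in $G(\V)$ that avoids $z$. For $i<k$, let $d^i$ be a switch with support $\{w_i,w_{i+1}\}$, and let $d^k=d$. Each worker lies in at most two supports. The $i$th factor in~\eqref{eq:odd} is $\sigma_{w_i}\sigma_{w_{i+1}}$ for $i<k$, and the last is $-\sigma_{w_k}\sigma_{w_1}$. Their product is $-1$, so we have an odd cycle, a contradiction.

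Suppose next that $|U|\ge4$. Write $d=\one_X-\one_Y$, where $X,Y$ partition $U$, and let $b\in\V$ demand exactly $S\cup X$ and $S\cup Y$ at some prices, with $S\cap U=\emptyset$. Consider the minor $g(D)=b(S\cup D)$ on $U$. By heredity, $\emptyset$ and all singletons are feasible for $g$, so its feasible sets have a full-dimensional convex hull in $\R^U$. By (P1), the segment $I=[\one_X,\one_Y]$ is an edge of a full-dimensional demand polytope of $g$. The direction spaces of the two-dimensional faces of this polytope that contain $I$ span $\R^U$. Hence the function $y\mapsto\sigma\cdot y$ is nonconstant on one such face $\Phi$.

An edge with support $U$ has the center of the cube as its midpoint, so $I$ is the only such edge of $\Phi$. A polygon with $0/1$ vertices is a triangle or a parallelogram, and so $\Phi$ is a triangle. The supports of its other two edges are proper subsets that partition $U$. These edges are switches of $b$ by (P1) and (P2), so they are $\sigma$-elementary by the minimality of $U$. Since $|U|\ge4$, both have two nonzero entries and are therefore orthogonal to $\sigma$. Then $\sigma\cdot y$ is constant on $\Phi$, a contradiction.

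Thus every switch supported in a block is $\sigma$-elementary. By (P2), the restriction of each $b\in\V$ to a block is $\sigma$-substitutable.

\emph{Step 3: the decomposition.} Fix $b\in\V$. If $w,w'$ are distinct members of a minimal infeasible set $C$, then $\Delta_{ww'}b(C\setminus\{w,w'\})=-\infty$. By~\eqref{eq:edge}, $C$ is a clique and lies in a block. So $D$ is feasible if and only if $D\cap B$ is feasible for every block $B$.

For feasible $T$, put $\mu(T)=\sum_{S\subseteq T}(-1)^{|T\setminus S|}b(S)$, so that $b(D)=\sum_{T\subseteq D}\mu(T)$ for feasible $D$. If $w,w'\in T$ are distinct and nonadjacent, then $\mu(T)$ is a signed sum of terms $\Delta_{ww'}b(S)$ and vanishes by~\eqref{eq:edge}. Allot each nonempty feasible clique to one block containing it. For feasible $D\subseteq B$, let $b^B(D)$ be the sum of $\mu(T)$ over the sets $T\subseteq D$ allotted to $B$, and let $b^B(D)=-\infty$ otherwise. Then $b(D)=\sum_Bb^B(D\cap B)$. Every feasible clique in $B$ with at least two vertices is allotted to $B$. Hence $b^B$ differs from the restriction of $b$ to $B$ by an additive function, and it is $\sigma$-substitutable by Step~2.
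\end{proof}

Theorem~\ref{thm:exist} and Lemmas~\ref{lem:odd} and~\ref{lem:struct} together prove Theorem~\ref{thm:main}.

\section{Guaranteed Stability under Linear Preferences and Hiring Quotas}\label{sec:linear}

We now return to the main setting of~\cite{JOP}. Firm $f$ has a family $\Hc_f$ of groups of workers, with nonnegative integer floors $\underline\lambda_{A,f}$ and ceilings $\bar\lambda_{A,f}$. A set $D$ is feasible if $\underline\lambda_{A,f}\le|D\cap A|\le\bar\lambda_{A,f}$ for all $A\in\Hc_f$. Preferences are linear, so $m_f(D)=\sum_{w\in D}\alpha_{w,f}$ for feasible $D$. The linear program of~\cite{JOP} is
\begin{equation}\label{eq:lp}
\max_{x\ge0}\ \sum_{w,f}\alpha_{w,f}x_{w,f}\quad\text{s.t.}\quad\sum_fx_{w,f}\le1\ \ (w\in W),\qquad\underline\lambda_{A,f}\le\sum_{w\in A}x_{w,f}\le\bar\lambda_{A,f}\ \ (f\in F,\ A\in\Hc_f).
\end{equation}

\subsection{Linear Programming beyond Polymatroids}

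Call the constraints \emph{block-polymatroidal} if there is a block system $\B$, common to all firms, with the following property. Each group of each firm can be allotted to a block containing it so that, for all $f$ and $B$, the quotas of $f$ allotted to $B$ cut out of $[0,1]^B$ an integral generalized polymatroid $P_{f,B}$ or the empty set. This holds when these quotas are polymatroid or generalized polymatroid constraints, and in particular when their groups form a \emph{hierarchy}, i.e., any two are nested or disjoint~\cite{FT}.

\begin{theorem}[Linear Programming under Block-Polymatroidal Constraints]\label{thm:lp}
If the constraints are block-polymatroidal, then every vertex of Program~\eqref{eq:lp} is integral. If the program is feasible, an optimal vertex and an optimal dual solution give a stable arrangement, in time polynomial in $|W|$, $|F|$, $\sum_f|\Hc_f|$, and the bit length of the data.
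\end{theorem}

\begin{proof}
By Lemma~\ref{lem:round} with $\sigma=\one$, every feasible $x$ is a convex combination of feasible assignments. Let $(D_f)$ be the assignment at an optimal vertex. As in~\cite{JOP}, let $u\ge0$ be optimal multipliers of the worker constraints. By duality, $u_w=0$ for unmatched workers, and the vertex maximizes $\sum_{w,f}(\alpha_{w,f}-u_w)x_{w,f}$ subject to the remaining constraints. These separate across firms, so $D_f$ maximizes $m_f(D)-u(D)$. The salaries $s_{w,f}=u_w-a_{w,f}$ then give payoffs satisfying~\eqref{eq:stable}.
\end{proof}

For ceilings, Theorem~\ref{thm:main} provides a converse. Identify a downward-closed collection $\T$ of feasible sets with the valuation that is $0$ on $\T$ and $-\infty$ elsewhere. By Lemma~\ref{lem:BM}, only match values matter for existence, so the linear preferences of firms can be absorbed into the $a_{w,f}$.

\begin{corollary}[Characterization under Linear Preferences]\label{cor:lin}
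Let $\mathcal C$ be a class of downward-closed collections that is closed under incumbency. Let $G$ join two workers if they lie in a common minimal infeasible set of some $\T\in\mathcal C$. Then $\mathcal C$ guarantees stability for all linear preferences if and only if every $\T\in\mathcal C$ restricts to a matroid on every block of $G$.
\end{corollary}

\begin{proof}
Here $\Delta_{ww'}b(S)\in\{0,-\infty\}$. The value $-\infty$ occurs for some $S$ exactly when a minimal infeasible set contains $w$ and $w'$. So $G=G(\mathcal C)$, and Lemma~\ref{lem:struct} can be applied with $\sigma=\one$. A downward-closed collection is $\one$-substitutable if and only if it is a matroid~\cite{Fuj,Mur}. Necessity now follows from Lemmas~\ref{lem:odd} and~\ref{lem:struct}. Sufficiency follows from Theorem~\ref{thm:exist}, since each minimal infeasible set lies in a block.
\end{proof}

\subsection{Constraint Structures that Guarantee Stability for All Quotas}

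Suppose that a regulator fixes one family $\Hc$ of groups, while quotas may vary across firms. With one firm, any ceilings are safe~\cite[Theorem~2]{JOP}. We settle all larger numbers of firms.

Let $K(\Hc)$ be the graph on $W$ joining two workers who share a group. Call $\Hc$ a \emph{block hierarchy} if the groups contained in each block of $K(\Hc)$ form a hierarchy. Let $H$ be the group-worker incidence matrix, and put
\[
M=\begin{pmatrix}H&0\\0&H\\I&I\end{pmatrix}.
\]

\begin{theorem}[Safe Families of Groups]\label{thm:groups}
Fix $|F|\ge2$ and let $\Hc_f=\Hc$ for all $f$. The following are equivalent.
\begin{itemize}
\item[(i)] A stable arrangement exists for zero floors, all ceilings, and all linear preferences.
\item[(ii)] All vertices of Program~\eqref{eq:lp} are integral, for all floors and ceilings.
\item[(iii)] If $|F|\ge3$, $\Hc$ is a block hierarchy. If $|F|=2$, $M$ is totally unimodular.
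\end{itemize}
In this case, Program~\eqref{eq:lp} yields a stable arrangement whenever it is feasible.
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(ii) follows from Theorem~\ref{thm:lp} if $|F|\ge3$, and from the integrality of totally unimodular systems~\cite{Sch} if $|F|=2$. The salary argument of Theorem~\ref{thm:lp} gives (ii)$\Rightarrow$(i) and the final claim. We prove (i)$\Rightarrow$(iii) for $|F|\ge3$ here, and for $|F|=2$ in Appendix~\ref{app:two}.

Suppose that groups $A,A'$ in one block are neither nested nor disjoint. Pick $w\in A\setminus A'$, $z\in A\cap A'$, and $w'\in A'\setminus A$. By 2-connectivity, $K(\Hc)-z$ contains a path from $w$ to $w'$. Let $w=w_0,\dots,w_k=w'$ be a shortest one, and choose groups $A_i\supseteq\{w_{i-1},w_i\}$. As the path is shortest, $A_i$ contains no other worker of the path.

Firm $f_0$ has ceiling one on $A$ and $A'$, and match value one with $w_0$, $z$, and $w_k$. For each odd $i$, firm $f_1$ has ceiling one on $A_i$ and match value one with $w_{i-1}$ and $w_i$. Firm $f_2$ is defined in the same way for even $i$. All other ceilings are $|W|$ and all other match values are zero.

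Let $f_0$ randomize equally between $\{z\}$ and $\{w_0,w_k\}$. Let $f_1$ randomize equally between $\{w_{i-1}:i\text{ odd}\}$ and $\{w_i:i\text{ odd}\}$, where $1\le i\le k$, and let $f_2$ do the same for even $i$. This fractional assignment has value $k+3/2$. Now take a feasible assignment. If $f_0$ hires $z$, it obtains value one, and $f_1,f_2$ together obtain at most $k$. Otherwise, only the $k+1$ workers of the path contribute. The value is at most $k+1$ in both cases, so (i) fails by Lemma~\ref{lem:BM}.
\end{proof}

Both conditions in (iii) can be tested in polynomial time; for total unimodularity, see~\cite{Sch}. The groups $\{w_1,w_2\}$ and $\{w_2,w_3\}$, which violate the substitutes condition~\cite[Example~1]{JOP}, form a block hierarchy. Adding $\{w_1,w_3\}$ merges the two blocks, and this is the structure behind the nonexistence result in~\cite[Proposition~1]{JOP}. The four edges of a 4-cycle are safe for two firms, since $M$ is then the incidence matrix of a bipartite graph, but they are not safe for three.

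\subsection{Hardness without Closure under Incumbency}

One would like to remove the closure assumption from Corollary~\ref{cor:lin}. Unless P${}={}$NP, no efficiently testable condition can achieve this.

\begin{proposition}[Complexity of Guaranteed Stability]\label{prop:hard}
Consider a list of downward-closed collections, each given by its minimal infeasible sets. It is coNP-hard to decide whether the list guarantees stability under linear preferences. The question can be decided in polynomial time if firms may also use the collections $\T/S=\{D\subseteq W\setminus S:D\cup S\in\T\}$, for listed $\T$ and $S\in\T$.
\end{proposition}

The proof is in Appendix~\ref{app:hard}.

\section{Conclusion and Future Work}\label{sec:concl}

For hereditary classes closed under incumbency, stability is guaranteed exactly when valuations are assembled from gross substitutes and complements along a tree of blocks. For linear preferences, this replaces polymatroids by block-polymatroidal constraints and hierarchies by block hierarchies.

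Two questions remain. Theorems~\ref{thm:exist}, \ref{thm:lp}, and~\ref{thm:groups} allow hard floors, but we have not classified arbitrary non-hereditary classes, and Appendix~\ref{app:ex} shows that they have obstructions other than odd cycles. In addition, Theorem~\ref{thm:main} lets the number of firms vary, and we do not know its two-firm analogue for general preferences.

\appendix

\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:BM}}\label{app:BM}

Maximizing the value of a fractional assignment is a linear program in the probabilities $\Pr[\tilde D_f=D]$. Its dual minimizes $\sum_wu_w+\sum_fv_f$ subject to~\eqref{eq:stable}. The payoffs of a stable arrangement are dual feasible and sum to the value of its assignment, which is therefore optimal. Conversely, let an assignment $(D_f)$ be primal optimal and let $(u,v)$ be dual optimal. Complementary slackness gives $u_w=0$ for unmatched $w$, and $v_f=m_f(D_f)-u(D_f)$. The salaries $s_{w,f}=u_w-a_{w,f}$ realize these payoffs.\qed

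\subsection{The Algorithm of Theorem~\ref{thm:exist}}\label{app:alg}

We first maximize $b_f(D)-p(D)$ over an interval $I\subseteq D\subseteq J$ with $I$ feasible. An M$^\natural$-concave function on the cube can be maximized in polynomial time from a value oracle and one feasible point~\cite[Chapter~10]{Mur}. This lets us maximize a single piece minus prices over any interval, since by heredity the bottom of the interval is feasible unless no set in it is.

If the last block $B_r$ is disjoint from the others, optimize over it separately. Otherwise let $z$ be its shared worker. Compute the maxima $\phi_1$ and $\phi_0$ of $b_f^{B_r}(D)-p(D\setminus\{z\})$ over $I\cap B_r\subseteq D\subseteq J\cap B_r$, with $z\in D$ and with $z\notin D$, respectively. If both are finite, lower $p_z$ by $\phi_1-\phi_0$. If only one is finite, fix $z$ accordingly. Then delete $B_r$, recurse, and extend the resulting set by the stored maximizer that agrees with it on $z$.

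This procedure separates over the dual constraints~\eqref{eq:stable}. As in~\cite{NS}, the ellipsoid method~\cite{GLS} therefore finds the fractional optimum and an optimal $(u,v)$ in polynomial time.

It remains to find an optimal assignment. Fixing the employers (possibly none) of some workers restricts each firm to an interval. If the forced sets are feasible, the restricted valuations are decomposable by (P2). By the existence part of Theorem~\ref{thm:exist} and Lemma~\ref{lem:BM}, the best value of a completion then equals the restricted fractional optimum, which we can compute. For each worker in turn, we try all $|F|+1$ options and keep one that preserves the optimum. Appendix~\ref{app:BM} gives the salaries.\qed

\subsection{Proof of Corollary~\ref{cor:max}}\label{app:max}

Each $\V(\B,\sigma)$ guarantees stability. It is also closed under incumbency: put $b'(D)=b(S\cup D)-b(S)$ if $D\cap S=\emptyset$ and $b'(D)=-\infty$ otherwise, and apply (P2) to each piece.

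By Theorem~\ref{thm:main}, every class under consideration lies in some $\V(\B,\sigma)$, where $\B$ is the set of blocks of a graph. Connect the components of this graph by bridges with zero pieces, and move the piece of each isolated worker to a bridge containing that worker. Thus we may take $\B$ connected.

Now let $\B$ be connected, and let $K$ join any two workers who share a member of $\B$. Then $K$ is connected and its blocks are $\B$. For every edge $ww'$ of $K$, the valuation $q_{ww'}=-\sigma_w\sigma_{w'}x_wx_{w'}$, where $x=\one_D$, lies in $\V(\B,\sigma)$ and has the switch $e_w-\sigma_w\sigma_{w'}e_{w'}$. For workers not adjacent in $K$, the differences $\Delta_{ww'}b(S)$ vanish throughout the class. Hence its interaction graph is $K$, and the class determines $\B$ and $\pm\sigma$.

Finally, let $\V'\supseteq\V(\B,\sigma)$ be a class under consideration, and apply Lemma~\ref{lem:struct} to it. Its sign vector must be $\pm\sigma$, because $K$ is connected. If $G(\V')=K$, then $\V'\subseteq\V(\B,\sigma)$, as required. Otherwise, take an edge of $G(\V')$ outside $K$, and let $w,z,w'$ be the first three vertices of a shortest path in $K$ between its ends. They lie on a cycle of $G(\V')$, and so in one of its blocks. The pairs $wz$ and $zw'$ lie in different members of $\B$, so $q_{wz}+q_{zw'}\in\V(\B,\sigma)$.

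After complementing the coordinates of sign $-1$, this valuation equals, up to an affine function,
\[
y_z+\tfrac12(y_w+y_{w'})-y_z(y_w+y_{w'}).
\]
Its maximizers in $(y_w,y_z,y_{w'})$ are exactly $(1,0,1)$ and $(0,1,0)$. So it has a switch with three nonzero entries inside a block of $G(\V')$, contradicting Lemma~\ref{lem:struct}.\qed

\subsection{Proof of Theorem~\ref{thm:groups} for Two Firms}\label{app:two}

We use Camion's theorem~\cite{Cam} (see also~\cite[Chapter~6]{Cor}): a $0/1$ matrix that is not totally unimodular, but whose proper submatrices all are, is square and nonsingular and has even row sums.

Suppose that $M$ is not totally unimodular. For a submatrix $N$ of $M$, let $N_f$ consist of its group rows and columns belonging to firm $f$. We claim that there is a nonsingular $N$ with even row sums for which $N_1$ and $N_2$ are totally unimodular. If $H$ is totally unimodular, take a minimal submatrix of $M$ that is not. Otherwise, take such a minimal submatrix of $H$, split its rows into two nonempty parts $N_1,N_2$, and let
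\[
N=\begin{pmatrix}N_1&0\\0&N_2\\I&I\end{pmatrix}.
\]
This matrix is square and has even row sums. A kernel vector has the form $(y,-y)$ with $N_1y=0$ and $N_2y=0$, so it is zero. This proves the claim.

Let $C\subseteq W\times F$ be the columns of $N$. For each group row of $N$, set the ceiling to half its row sum in $N$, and set all other ceilings to $|W|$. Put $\alpha=\one^\top N$ on $C$ and $\alpha=0$ elsewhere. The polytope $\{y:0\le y\le\one,\ N_fy\le\frac12N_f\one\}$ is integral and contains $\frac12\one$. So there is a fractional assignment with probabilities $1/2$ on $C$ and zero elsewhere. Its value is $\frac12\one^\top N\one$.

Each worker row of $N$ has an even, nonzero sum, which must be two. Hence the restriction $x$ of any feasible assignment to $C$ satisfies $Nx\le\frac12N\one$. Its value $\one^\top Nx$ reaches $\frac12\one^\top N\one$ only if $Nx=\frac12N\one$, which forces $x=\frac12\one$. This is impossible, so no stable arrangement exists by Lemma~\ref{lem:BM}.\qed

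\subsection{Proof of Proposition~\ref{prop:hard}}\label{app:hard}

\paragraph{Hardness} We adapt the reduction from 3-SAT to paths with forbidden pairs~\cite{GMO}. Given a formula with $k\ge1$ clauses, introduce workers $z,w_0,\dots,w_k$, and three \emph{token} workers for each pair of complementary literal occurrences. For an occurrence $o$ in clause $j$, let $C_o$ consist of $w_{j-1}$, $w_j$, and the tokens of all pairs containing $o$. A firm of type $o$ has the single ceiling $|C_o|-1$ on $C_o$. A firm of type $*$ has ceiling one on $\{w_0,z\}$ and on $\{z,w_k\}$. We show that this list guarantees stability if and only if the formula is unsatisfiable.

Suppose that the formula is satisfiable. Fix a satisfying truth assignment and choose a true occurrence $o_j$ in each clause $j$. The chosen occurrences have disjoint sets of tokens, say $t$ tokens in all. Take one firm of each type $o_j$, with match value one on $C_{o_j}$, and one firm of type $*$, with match value one on $\{w_0,z,w_k\}$. All other match values are zero. Let firm $o_j$ take its tokens and a uniformly random one of $w_{j-1},w_j$, and let firm $*$ randomize equally between $\{z\}$ and $\{w_0,w_k\}$. The value is $t+k+3/2$. In a feasible assignment where firm $*$ hires $z$, that firm obtains one and the others obtain at most $t+k$. In any other, at most $t+k+1$ workers contribute. By Lemma~\ref{lem:BM}, no stable arrangement exists.

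Suppose that the formula is unsatisfiable. Take any market with these types and any vertex $x$ of Program~\eqref{eq:lp}. Call $o$ \emph{active} if the ceiling of some firm $f$ of type $o$ is tight. Then $\sum_{w\in C_o}(1-x_{w,f})=1$, so $f$ uses at least two units of each token triple in $C_o$. Thus no two complementary occurrences are both active. By unsatisfiability, some clause $j$ has no active occurrence.

Delete the ceilings of all inactive occurrences. They are slack, so $x$ remains a vertex. Let $B_1$ consist of $z,w_0,\dots,w_{j-1}$ and the tokens of the active occurrences in clauses before $j$, and let $B_2=(W\setminus B_1)\cup\{z\}$. Every remaining group lies in $B_1$ or $B_2$, and each firm has at most one group in each. By Theorem~\ref{thm:lp}, $x$ is integral. All vertices of the original program are therefore integral, and the salary argument of that theorem gives a stable arrangement.

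\paragraph{Tractability with incumbents} The collections $\T/S$ form a class closed under incumbency. Their minimal infeasible sets are singletons or subsets of minimal infeasible sets of the listed collections. So the graph $G$ of Corollary~\ref{cor:lin}, and its blocks $\B$, can be computed from the list. It is necessary that each listed collection be a matroid on each block. This is also sufficient, because $\V(\B,\one)$ contains $\T/S$ whenever it contains $\T$ (Appendix~\ref{app:max}). We test it by the circuit axiom: for distinct minimal infeasible sets $C,C'$ of $\T$ in one block and $w\in C\cap C'$, the set $(C\cup C')\setminus\{w\}$ must be infeasible.\qed

\section{An Example with Hard Floors}\label{app:ex}

Theorem~\ref{thm:main} fails without heredity. Let $W=\mathbb Z_7$ and $A_i=\{i,i+1,i+2\}$. Let $b_i$ be zero on $\emptyset$ and $A_i$, and $-\infty$ elsewhere, so that the firm hires the whole team $A_i$ or stays closed. The class $\{b_i\}$ is closed under incumbency, as one may always take $b'=b_i$. Its switches are $\pm\one_{A_i}$, so every factor in~\eqref{eq:odd} is $-1$ and an odd cycle must have odd length $k$.

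No worker may lie in three supports, so $3k\le14$ and $k=3$. The three teams would meet pairwise in three distinct workers and so cover at most six workers. They would then be pairwise intersecting intervals of a path and would have a common worker, which is not allowed. Hence the class has no odd cycle.

Nevertheless, take one firm of each type and set all $a_{w,f}=1$. Hiring each team with probability $1/3$ has value seven, while every feasible assignment has value at most six. By Lemma~\ref{lem:BM}, no stable arrangement exists.

\end{document}
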